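\documentclass[11pt,a4paper,reqno]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\card}{\operatorname{Card}}
\newcommand{\area}{\operatorname{Area}}

\begin{document}

\title{A short proof that no three geodesics share a direction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent
{\bf Abstract:} For directed last-passage percolation with exponential times, Coupier proved that almost surely a given direction has exactly one infinite geodesic from the origin, a countable dense set of directions have two, and no direction has three. We give a short proof of this theorem which uses no particle system, no stationary model and no Busemann function. Three geodesics are excluded by comparing areas of rectangles and applying the law of large numbers to four passage times.\\

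\noindent
{\bf Keywords:} last-passage percolation, infinite geodesic, exceptional direction, planarity.\\

\noindent
{\bf AMS subject classification:} 60K35, 82B43.

\section{Introduction}

In last-passage percolation (LPP), each site of the square lattice carries a random time, and a geodesic is an up-right path collecting the largest total time between its endpoints. When the times are independent and exponential, the geodesics issued from the origin form a tree spanning $\N^2$. This note is about the number of infinite branches of that tree which go in the same direction.

Adapting a method of Howard and Newman \cite{HN}, Ferrari and Pimentel \cite{FP} showed that each infinite branch has a direction and that all directions occur. Coupier \cite{C} then found the multiplicities (Theorem \ref{main} below). The hard part is to exclude three geodesics in all directions at once. Coupier reduces it, by a local modification of the tree, to a theorem of Coupier and Heinrich \cite{CH}. That theorem is derived, through three couplings, from the study of the TASEP speed process by Amir, Angel and Valk\'o \cite{AAV}.

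Two other approaches have appeared since. Busani \cite{B} proved the analogous statement for the directed landscape, using the Airy line ensemble. Very recently, Janjigian, Rassoul-Agha and Sepp\"al\"ainen \cite{JRS} treated LPP with general continuous i.i.d.\ times, under moment assumptions. Their proof starts from the Busemann process and its known relations with geodesics. By a discrete Green's theorem and the ergodic theorem, they show that each infinite geodesic is generated by one of two extreme Busemann functions. They conclude by analysing the ties of these functions.

Here we exclude three geodesics by looking only at point-to-point passage times. Suppose three geodesics share a direction, and let $y$ be a site of the middle one only. Consider the time lost by forcing the path from the origin to $z$ to go through $y$. As $z$ runs along a diagonal at distance of order $n$, this loss has a \emph{well} of fixed depth and of width $o(n)$. By translation invariance, a fixed segment of length $\delta n$ then contains, on average, the wells of at least a constant times $\delta n^2$ starting points. But planarity leaves room for only $O(\delta^2n^2)$ of them (Proposition \ref{prop}). For small $\delta$ this is a contradiction.

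The only outside result in this argument is Rost's law of large numbers \cite{Rost}, and the same is true of our proof of uniqueness in a given direction. As in \cite{C}, the existence of geodesics and of their directions is taken from \cite{FP}.

The closest work is \cite{JRS}. A third geodesic is already detected there by a product of two increments, a discrete Jacobian, whose sum is reduced to boundary terms. The areas of our rectangles play the same role. Since they are built from finite passage times, we need neither the Busemann process nor the analysis of ties. On the other hand, we do not recover the description of geodesics by Busemann functions obtained in \cite{JRS}. Proposition \ref{prop} was also guided by two known facts. Two particles of the multi-type TASEP swap at most once (see \cite{AAV}), and path crossing limits the number of distance patterns to a face of a planar graph (see Li and Parter \cite{LP}, and the quadratic bound of Fredslund-Hansen, Mozes and Weimann \cite{FMW}).

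Section \ref{sect:results} sets up the model and states the theorem. The deterministic bound on wells occupies Section \ref{sect:wells}, and the theorem is deduced in Section \ref{sect:proofs}.

\section{Results}
\label{sect:results}

Let $\omega(z)$, $z\in\Z^2$, be independent exponential random variables with parameter $1$. Put $\N=\{0,1,\ldots\}$, $e_1=(1,0)$ and $e_2=(0,1)$. We write $x\leq z$ when $z-x\in\N^2$, and $|\cdot|$ for the $L^1$-norm. A \emph{directed path} has steps $e_1$ or $e_2$, and its time is the sum of $\omega$ over its sites, endpoints included. For $x\leq z$, let $G(x,z)$ be the largest time of a directed path from $x$ to $z$, and let $G(z)=G(0,z)$. We work on the almost sure event that each of these maxima is attained by a single path, the \emph{geodesic} $\gamma(x,z)$.

The paths $\gamma(0,z)$, $z\in\N^2$, form the \emph{geodesic tree} $\T$. An \emph{infinite geodesic} is an infinite branch $(z_n)_{n\in\N}$ of $\T$ starting at the origin. It has \emph{direction} $\alpha\in[0;\frac{\pi}{2}]$ if the polar angle of $z_n$ tends to $\alpha$.

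We rely on the following two classical results.

\begin{theorem}[Rost \cite{Rost}]
\label{rost}
If $z_n\in\N^2$ and $z_n/n\to(s,t)$, then $G(z_n)/n$ converges in $L^1$ to
$$
g(s,t)=(\sqrt{s}+\sqrt{t})^2 .
$$
\end{theorem}

This is usually stated for $z_n=(\lfloor ns\rfloor,\lfloor nt\rfloor)$; see \cite{Martin} for the convergence in $L^1$. General sequences follow since $G$ is monotone and $g$ is continuous.

\begin{theorem}[Ferrari and Pimentel {\cite[Proposition 7]{FP}}]
\label{fp}
Almost surely, every infinite geodesic has a direction, and every $\alpha\in[0;\frac{\pi}{2}]$ is the direction of some infinite geodesic.
\end{theorem}

Our goal is the main result of \cite{C}.

\begin{theorem}[Coupier \cite{C}]\hspace*{1cm}
\label{main}
\begin{enumerate}
\item Almost surely, the directions having two infinite geodesics form a countable dense subset of $[0;\frac{\pi}{2}]$.
\item Almost surely, no three distinct infinite geodesics have the same direction.
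\item Each given $\alpha\in[0;\frac{\pi}{2}]$ is almost surely the direction of exactly one infinite geodesic.
\end{enumerate}
\end{theorem}

Theorem \ref{fp} is needed only for Part 1 and for the existence in Part 3. For directions in the open interval $]0;\frac{\pi}{2}[$, the proof of Part 2 does not even use the formula for $g$. It applies to any i.i.d.\ atomless times for which the limit in Theorem \ref{rost} holds in probability on the open quadrant, with $g$ locally Lipschitz there. Differentiability of $g$ plays no role in it.

\section{Counting wells}
\label{sect:wells}

This section is deterministic. A \emph{diagonal} is the set of sites of $\Z^2$ with a given sum of coordinates. For $u\in\Z^2$ and $k\geq1$, the \emph{window} $I(u,k)$ is the piece of diagonal made up of the sites
$$
u_i=u+(i,-i),\qquad 0\leq i\leq k .
$$
A site $x$ \emph{sees} the window if $x\leq u_i$ for all $i$.

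Fix $y\in\N^2$ and $\eps>0$. For $z\geq x+y$, put
$$
D_x(z)=G(x,z)-G(x+y,z).
$$
Then $D_x(z)-D_x(x+y)$ is the time lost by forcing the path from $x$ to $z$ to go through $x+y$. We say that $x$ \emph{has a well} in $I(u,k)$ if $x+y$ sees this window and, for some $0<m<k$,
\begin{equation}
\label{well}
D_x(u_m)+\eps\leq\min\{D_x(u_0),D_x(u_k)\}.
\end{equation}
The number of such sites $x$ in a rectangle is controlled by four passage times.

\begin{proposition}
\label{prop}
Let $Q$ be a rectangle of $\Z^2$ whose sites all see $I(u,k)$. Let $p$ and $q$ be its north-west and south-east corners, and set
$$
\Delta=G(q,u_k)-G(q,u_0)-G(p,u_k)+G(p,u_0).
$$
Then, with $K=(|y|+1)^2$,
$$
\card\{x:\ x\in Q,\ x+y\in Q,\ x\mbox{ has a well in }I(u,k)\}\leq K\Delta^2/\eps^2 .
$$
\end{proposition}

The proposition follows from two properties of the increments
$$
a_i(x)=G(x,u_i)-G(x,u_{i-1}),\qquad 1\leq i\leq k .
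$$
The first one is the usual path crossing inequality (see for instance \cite[Lemma 2.1]{JRS}).

\begin{lemma}
\label{cross}
Let $w$ and $x$ see the window.
\begin{enumerate}
\item If $w$ is north-west of $x$, that is $w-x\in(-\N)\times\N$, then $a_i(w)\leq a_i(x)$ for all $i$.
\item If $a_i(w)>a_i(x)$ and $a_j(w)<a_j(x)$ for some $i<j$, then $x\leq w$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof (of Proposition \ref{prop})]
Let $\mathcal{X}$ be the set to be counted. For $x\in\mathcal{X}$ and $1\leq i<j\leq k$, consider the open rectangle
$$
R_{ij}(x)=\{(s,t)\in\R^2:\ a_i(x)<s<a_i(x+y),\ \ a_j(x+y)<t<a_j(x)\},
$$
which may be empty. Since $D_x(u_i)-D_x(u_{i-1})=a_i(x)-a_i(x+y)$, condition (\ref{well}) reads
$$
\sum_{i\leq m}\big(a_i(x+y)-a_i(x)\big)\geq\eps
\quad\mbox{and}\quad
\sum_{j>m}\big(a_j(x)-a_j(x+y)\big)\geq\eps .
$$
Replacing each term with its positive part and multiplying the two sums, we get
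\begin{equation}
\label{area}
\sum_{i<j}\area R_{ij}(x)\geq\eps^2 .
\end{equation}

Now fix $i<j$. By Part 1 of Lemma \ref{cross}, all the rectangles $R_{ij}(x)$ lie in
$$
[a_i(p);a_i(q)]\times[a_j(p);a_j(q)].
$$
Moreover, no point $(s,t)$ belongs to more than $K$ of them. Indeed, if it belongs to $R_{ij}(x)$ and $R_{ij}(x')$, then $a_i(x'+y)>s>a_i(x)$ and $a_j(x'+y)<t<a_j(x)$. Part 2 of the lemma gives $x\leq x'+y$, and symmetrically $x'\leq x+y$. So $x$ and $x'$ differ by at most $|y|$ in each coordinate.

Summing (\ref{area}) over $x$ therefore yields
$$
\eps^2\card\mathcal{X}\leq K\sum_{i<j}\big(a_i(q)-a_i(p)\big)\big(a_j(q)-a_j(p)\big)\leq K\Delta^2 ,
$$
because the numbers $a_i(q)-a_i(p)$ are nonnegative and add up to $\Delta$.
\end{proof}

For directed paths $\gamma$ and $\gamma'$, write $\gamma\prec\gamma'$ (resp.\ $\gamma\preceq\gamma'$) if $\gamma$ is strictly (resp.\ weakly) to the left of $\gamma'$ on each diagonal they both visit. From one diagonal to the next, the difference of their abscissas changes by at most $1$, so they cannot change order without meeting. By uniqueness, two geodesics issued from the same site never meet after they have separated. Hence they are ordered by $\preceq$.

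\begin{proof}[Proof (of Lemma \ref{cross})]
If $\gamma(x,u_{i-1})$ and $\gamma(w,u_i)$ have a common site, exchanging their portions after that site shows that
$$
G(x,u_i)+G(w,u_{i-1})\geq G(x,u_{i-1})+G(w,u_i),
$$
that is $a_i(x)\geq a_i(w)$. If they have none, they are ordered like their final sites. Consequently,
\begin{equation}
\label{order}
a_i(w)>a_i(x)\quad\Longrightarrow\quad\gamma(x,u_{i-1})\prec\gamma(w,u_i).
\end{equation}

Let $w$ be north-west of $x$, and look at these two paths on their first common diagonal. If it is the diagonal of $w$, the path from $x$ has there an abscissa at least that of $w$. If it is the diagonal of $x$, the path from $w$ has there an ordinate at least that of $x$. In both cases the conclusion of (\ref{order}) fails, which proves Part 1.

Under the hypothesis of Part 2, two uses of (\ref{order}) and the inequality $i\leq j-1$ give
$$
\gamma(x,u_{i-1})\prec\gamma(w,u_i)\preceq\gamma(w,u_{j-1})\prec\gamma(x,u_j).
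$$
On the first diagonal common to these four paths, the two outer ones are at distinct sites. So this diagonal is not that of $x$, and it must be that of $w$. Thus $w$ lies on a segment joining two sites of $x+\N^2$, whence $x\leq w$.
\end{proof}

\section{Proofs}
\label{sect:proofs}

\subsection{Proof of Part 2 of Theorem \ref{main}}

The directions $0$ and $\frac{\pi}{2}$ are covered by Part 3, which is proved independently below. So assume that, with positive probability, three infinite geodesics share a direction in $]0;\frac{\pi}{2}[$. We first vary a single time to produce narrow wells, and then count these wells in two ways.

\medskip\noindent
\textbf{Step 1: narrow wells.} Call a subset of $\N^2$ \emph{thin} if $z/|z|$ has at most one limit point as $z$ tends to infinity in that subset. For $y\in\N^2$ and $\eps\geq0$, let
$$
W(y,\eps)=\{z\geq y:\ D_0(z)\leq D_0(y)+\eps\}.
$$
Thus $W(y,0)$ is the vertex set of the subtree of $\T$ rooted at $y$, and $D_0=D_0(y)$ on it. We claim that, almost surely, for all $y$,
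\begin{equation}
\label{thin}
W(y,0)\mbox{ is thin}\quad\Longrightarrow\quad W(y,\eps)\mbox{ is thin for some }\eps>0 .
\end{equation}
Fix $y$. For $z\geq y$, let $U(z)+\omega(y)$ be the largest time of a directed path from $0$ to $z$ through $y$, and let $V(z)$ be the largest time of one avoiding $y$ ($-\infty$ if there is none). Neither $U$ nor $V$ depends on $\omega(y)$, and $D_0(z)-D_0(y)=(V(z)-U(z)-\omega(y))^+$. Hence
$$
W(y,\eps)=C(\omega(y)+\eps),\quad\mbox{where}\quad C(r)=\{z\geq y:\ V(z)-U(z)\leq r\}.
$$
The sets $C(r)$ increase with $r$, and a subset of a thin set is thin. The random variable
$$
r^*=\sup\{r:\ C(r)\mbox{ is thin}\}\in[-\infty;+\infty]
$$
is independent of $\omega(y)$, so almost surely $\omega(y)\neq r^*$. If $W(y,0)$ is thin, we then have $\omega(y)<r^*$, and any $0<\eps<r^*-\omega(y)$ works in (\ref{thin}).

Given three infinite geodesics with the same direction, pick $y$ on the middle one, on a diagonal where all three have separated. Then $W(y,0)$ is infinite. It is also thin, since it stays between the two outer geodesics. By (\ref{thin}) and countable additivity, there are deterministic $y\in\N^2$ and $\eps,\eta>0$ such that the following event $A$ has positive probability:
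\begin{quote}
$W(y,0)$ is infinite, and as $z$ tends to infinity in $W(y,\eps)$, the ratio $z/|z|$ converges to a vector whose two coordinates exceed $4\eta$.
\end{quote}
From now on, wells refer to these values of $y$ and $\eps$.

\medskip\noindent
\textbf{Step 2: one starting point, many windows.} Fix $0<\delta<\eta$. For large $n$, set $k=\lfloor\delta n\rfloor$, $B_n=[3\eta n;2n]^2\cap\Z^2$ and
$$
M_n=\card\{u\in B_n:\ \mbox{the origin has a well in }I(u,k)\}.
$$
Suppose $A$ occurs and $n$ is large. For each integer $N\in[n;2n]$, the infinite subtree $W(y,0)$ contains a site $z_N$ with $|z_N|=N$, and both coordinates of $z_N$ exceed $4\eta n$. There is a random integer $\rho_n=o(n)$ such that, for all these $N$, the sites of $W(y,\eps)$ on the diagonal of $z_N$ are of the form $z_N+(i,-i)$ with $|i|\leq\rho_n$.

Take $\rho_n<m<k-\rho_n$ and $u=z_N-(m,-m)$. The window $I(u,k)$ is contained in $B_n$, so $y$ sees it. Its site $u_m=z_N$ is in $W(y,0)$, while its two ends are outside $W(y,\eps)$. So the origin has a well in it. Distinct pairs $(N,m)$ give distinct sites $u$, hence $M_n\geq n(k-2\rho_n-1)$. By Fatou's lemma,
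\begin{equation}
\label{lower}
\liminf_{n\to\infty}\frac{\E M_n}{n^2}\geq\delta\,\P(A).
\end{equation}

\medskip\noindent
\textbf{Step 3: one window, many starting points.} Translating the event indexed by $u$ by the vector $-u$, we see that $M_n$ has the same expectation as
$$
M'_n=\card\{x\in-B_n:\ x\mbox{ has a well in }I(0,k)\}.
$$
For large $n$, the square $Q=[-2n;-2\eta n]^2\cap\Z^2$ contains $x$ and $x+y$ for every $x\in-B_n$, and all its sites see $I(0,k)$. Let $\Delta_n$ be the corresponding quantity $\Delta$. Proposition \ref{prop} and the bound $\card B_n\leq4n^2$ give
$$
\frac{M'_n}{n^2}\leq\min\Big\{4,\ \frac{K}{\eps^2}\Big(\frac{\Delta_n}{n}\Big)^2\Big\}.
$$
By Theorem \ref{rost}, $\Delta_n/n$ converges in probability to
$$
h(\delta)=g(2\eta+\delta,2-\delta)-g(2\eta,2)-g(2+\delta,2\eta-\delta)+g(2,2\eta).
$$
Bounded convergence and (\ref{lower}) now yield
$$
\delta\,\P(A)\leq K\,h(\delta)^2/\eps^2 .
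$$
Neither $A$ nor $K$, $\eps$, $\eta$ depend on $\delta$. Since $g$ is locally Lipschitz in the open quadrant, $h(\delta)=O(\delta)$. Letting $\delta\to0$ gives $\P(A)=0$, a contradiction. \qed

\subsection{Proof of Part 3 of Theorem \ref{main}}

Existence is given by Theorem \ref{fp}. For uniqueness, we bound the probability of a bifurcation by expected increments of $G$, and then average so that these increments telescope. This averaging device goes back to Garet and Marchand \cite{GM} and Hoffman \cite{Hoffman}.

By symmetry, we may assume $\alpha<\frac{\pi}{2}$. Let $S$ be the event that there are two infinite geodesics with direction $\alpha$, one through $e_1$ and the other through $e_2$. If two infinite geodesics with direction $\alpha$ separate at $x$, then $S$ occurs for the times $\omega(x+\cdot)$. There are countably many sites $x$, so it is enough to prove $\P(S)=0$.

For $z\geq(1,1)$, put
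$$
X(z)=G(e_1,z)-G(e_2,z)+\omega(e_2),
$$
and put $X(z)=+\infty$ for $z\geq e_1$ on the horizontal axis. These variables do not depend on $\omega(e_2)$, and $\gamma(0,z)$ goes through $e_2$ if and only if $\omega(e_2)>X(z)$. Moreover, $G(z)=\omega(0)+G(e_1,z)+(\omega(e_2)-X(z))^+$, so that
$$
f(z):=\E\big(\omega(e_2)-X(z)\big)^+=\E G(z)-\E G(z-e_1)-1 .
$$

Let $z'$ be above $z$ on the same vertical line. Then $X(z')\leq X(z)$. This is clear if $z$ is on the axis. Otherwise it is Part 1 of Lemma \ref{cross}, applied to the times $\omega(-\,\cdot)$, the window $I(-e_1,1)$ and the sites $w=-z$, $x=-z'$. The exponential density is bounded by its tail function, so for $s\leq t\leq+\infty$,
$$
\P(s<\omega(e_2)\leq t)\leq\int_s^t\P(\omega(e_2)>r)\,\mathrm{d}r=\E(\omega(e_2)-s)^+-\E(\omega(e_2)-t)^+ .
$$
Conditioning on the other times and taking $s=X(z')$, $t=X(z)$, we obtain
\begin{equation}
\label{split}
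\P\big(e_1\in\gamma(0,z)\mbox{ and }e_2\in\gamma(0,z')\big)\leq f(z')-f(z).
\end{equation}

Let $\tau=\tan\alpha$ and $\lambda>1$, and set $\tau_-=\tau/\lambda$ and $\tau_+=\lambda\tau+\lambda-1$. Consider the pairs
$$
z=(m,\lfloor\tau_-n\rfloor),\qquad z'=(m,\lfloor\tau_+n\rfloor),\qquad n<m\leq\lambda n .
$$
On $S$, for $n$ large and all these $m$, the site $z'$ is to the left of the infinite geodesic through $e_2$, because $\tau_+/\lambda>\tau$. Likewise, $z$ is to the right of the one through $e_1$ if $\tau>0$, and on the horizontal axis if $\tau=0$. As geodesics from the origin are ordered, the event in (\ref{split}) then occurs for all these pairs.

Sum (\ref{split}) over $m$ and divide by $n$. The right-hand side telescopes, so Fatou's lemma and Theorem \ref{rost} give
\begin{align*}
(\lambda-1)\,\P(S)&\leq g(\lambda,\tau_+)-g(1,\tau_+)-g(\lambda,\tau_-)+g(1,\tau_-)\\
&=2(\sqrt{\lambda}-1)(\sqrt{\tau_+}-\sqrt{\tau_-}).
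\end{align*}
Hence $\P(S)\leq\sqrt{\tau_+}-\sqrt{\tau_-}$, which tends to $0$ as $\lambda\to1$. \qed

\subsection{Proof of Part 1 of Theorem \ref{main}}

Here we follow the planar argument of \cite{C}, on the almost sure event of Theorem \ref{fp}. Let $x$ be a site at which two infinite geodesics separate. Among the infinite geodesics using the edge from $x$ to $x+e_1$, there is a leftmost one: after $x+e_1$, it steps up whenever the site above is a child with infinitely many descendants in $\T$, and steps right otherwise. Similarly, there is a rightmost one among those using the edge from $x$ to $x+e_2$.

An infinite geodesic lying between these two extreme geodesics goes through $x$, so it is one of them. They must therefore have the same direction $\theta(x)$, since otherwise Theorem \ref{fp} would provide a third geodesic between them. Furthermore, if two infinite geodesics with directions $\alpha\leq\beta$ separate at $x$, they enclose the two extreme ones, and thus
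$$
\alpha\leq\theta(x)\leq\beta .
$$
Taking $\alpha=\beta$ shows that the directions with at least two geodesics are exactly the $\theta(x)$, so they form a countable set. Taking any $\alpha<\beta$, which Theorem \ref{fp} allows, shows that this set is dense. By Part 2, each of its elements has exactly two geodesics. \qed

\end{document}
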